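\documentclass[a4paper,12pt]{amsart}
\title[Small Cohen-Macaulay modules over Buchsbaum rings]
{{\bf A note on small Cohen-Macaulay modules over Buchsbaum singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{case}{Case}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
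\newcommand{\length}{\mathop{\rm length}\nolimits}

\begin{document}

\begin{abstract}
Hochster's small Cohen-Macaulay conjecture was recently disproved
in characteristic zero. We show that it fails even for normal
Buchsbaum rings. In every dimension $n\ge 3$ there is a complete
normal isolated singularity over $\mathbb{C}$ which is Buchsbaum
and has no non-zero finitely generated maximal Cohen-Macaulay module.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and result}
Let $(R, \mm)$ be a complete Noetherian local domain of
dimension $n$. A \textit{small Cohen-Macaulay (CM) module} over $R$
is a non-zero finitely generated $R$-module $M$ such that
\begin{align*}
H^i_{\mm}(M)=0, \quad i<n.
\end{align*}
Hochster conjectured in the 1970s that such a module always
exists~\cite{Hoc}. This is true for $n\le 2$. In positive
characteristic it is known for some three dimensional rings,
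e.g. $F$-pure ones~\cite{Scho}. Over $\mathbb{C}$ the conjecture
was disproved in 2026. Anghel~\cite{Ang1}, \cite{Ang2} used
Bogomolov's inequality to find polarized surfaces with no
Ulrich bundles, and then section rings with no graded small CM
modules. For complete local rings, see~\cite{OAI} and~\cite{Che}.
For the non-existence of lim CM sequences,
see~\cite{AC} and~\cite{Lim}.

The standard class of rings closest to CM rings is that of
\textit{Buchsbaum rings}~\cite{SV}. These are the rings for which
$\length (R/\mathfrak{q})-e(\mathfrak{q})$ is the same for all
parameter ideals $\mathfrak{q}$, where $e(\mathfrak{q})$ is the
multiplicity. They satisfy
\begin{align*}
\mm \cdot H^i_{\mm}(R)=0, \quad i<n.
\end{align*}
Shimomoto and Tavanfar~\cite{ST} proved Hochster's conjecture
for three dimensional quasi-Gorenstein Buchsbaum rings with
$\length H^2_{\mm}(R)=1$ (see also~\cite{Xie1}, \cite{Xie2}).
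To our knowledge, the following case of the conjecture
has remained undecided:
\begin{question}\label{q:intro}
Does every complete normal Buchsbaum local domain
have a small CM module?
\end{question}
Normality is the essential requirement here. Without it, a
counterexample can be made Buchsbaum by passing to a subring
(cf.~Remark~\ref{rmk:nonnormal}). We answer Question~\ref{q:intro}
negatively in all dimensions $n\ge 3$:
\begin{thm}\label{thm:intro}
For every $n\ge 3$, there is a complete normal local
$\mathbb{C}$-domain $(R, \mm)$ of dimension $n$, with residue field
$\mathbb{C}$ and an isolated singularity, such that $R$ is Buchsbaum
and has no small CM module.
Moreover for $n=3$ and any given $c>0$, we can choose $R$ so that
\begin{align}\label{ineq:intro}
\length H^2_{\mm}(M) \ge c \cdot \rank M
\end{align}
for every finitely generated reflexive $R$-module $M$.
\end{thm}
The rings in Theorem~\ref{thm:intro} are completed section rings of
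smooth polarized varieties. A vector bundle without intermediate
cohomology on such a variety would give a small CM module,
so we have the following geometric consequence:
\begin{cor}\label{cor:intro}
In every dimension $\ge 2$, there is a smooth complex projective
variety $X$ with an ample line bundle $L$ such that the section ring
of $L$ is Buchsbaum at its vertex, while no non-zero vector bundle
$E$ on $X$ satisfies $H^i(X, E\otimes L^k)=0$ for all $0<i<\dim X$
and $k\in \mathbb{Z}$.
\end{cor}

We start from the known obstruction. If $H$ is an ample and
\textit{globally generated} line bundle on a surface $Y$ with
\begin{align}\label{sign}
K_Y^2-8\chi(\oO_Y)>H^2,
\end{align}
then the cone over $(Y, H)$ has no small CM module.
The condition (\ref{sign}) is due to Anghel~\cite{Ang1}, \cite{Ang2},
and lower bounds for local cohomology of this kind appear
in~\cite{Che}, \cite{AC}, \cite{Lim}. We claim no novelty for this
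step, but we prove the version that we use in
Proposition~\ref{prop:bound}.

Global generation is hard to reconcile with the Buchsbaum property,
since the linear forms tend to act non-trivially on local cohomology
(cf.~Remark~\ref{rmk:window}). The new point is
Proposition~\ref{prop:twist}: the existence of a small CM module over
the completed cone, graded or not, is unaffected when $H$ is twisted
by a torsion point of $\Pic^0$. On the other hand, such a twist can
change the ring drastically. We build $H$ from hyperelliptic
pencils on curves of large genus. Then $H$ is globally generated,
but after a general twist the ring has no elements of small positive
degree. This gap gives the Buchsbaum property.

\subsection{Notation and convention}
We work over $\mathbb{C}$. A \textit{polarized variety} $(X, L)$
is a smooth connected projective variety $X$ of dimension
$n-1\ge 2$ with an ample line bundle $L$. We set
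\begin{align*}
R(X, L)=\bigoplus_{k\ge 0}H^0(X, L^k), \quad
U(X, L)=\Spec \widehat{R}(X, L) \setminus \{\mm\},
\end{align*}
where $\widehat{R}(X, L)$ is the completion at the irrelevant
ideal $\mm$. It is a normal local domain of dimension $n$,
and $U(X, L)$ is regular. For $i\ge 1$ we have
\begin{align}\label{loc}
H^{i+1}_{\mm}(R(X, L))=\bigoplus_{k\in \mathbb{Z}}H^i(X, L^k).
\end{align}

Let $Z(X, L)$ be the base change of
$\Spec_X (\bigoplus_{k\ge 0}L^k)$ from $R(X, L)$ to
$\widehat{R}(X, L)$. It is a regular scheme, projective over
$\widehat{R}(X, L)$, with a projection $p$ to $X$.
It contains $X$ as the zero section, with complement $U(X, L)$,
and $\oO(-X)\cong p^{\ast}L$ is ample. The pull-back of a line bundle
$\beta \in \Pic^0(X)$ by $p$ is also denoted by $\beta$.

A vector bundle $\mM$ of positive rank on $U=U(X, L)$ is called a
\textit{CM bundle} if $H^i(U, \mM)=0$ for $1\le i\le n-2$.
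Since $U$ is regular, a small CM module restricts to a CM bundle.
Conversely if $\mM$ is a CM bundle, then $H^0(U, \mM)$ is a
small CM module.

The signature of a smooth projective surface $Y$ is denoted by
\begin{align*}
\sigma(Y)=K_Y^2-8\chi(\oO_Y)=\frac{2}{3}\ch_2(T_Y).
\end{align*}
For slope semistability and Harder-Narasimhan (HN) filtrations,
we refer to~\cite{HL}.

\section{Proof of Theorem~\ref{thm:intro}}
\subsection{The numerical obstruction}
Let $(Y, H)$ be a polarized surface, and write $U=U(Y, H)$,
$Z=Z(Y, H)$. For a torsion free sheaf $V$ of rank $r>0$ on $Y$,
we normalize its slope as
\begin{align*}
\nu(V)=\frac{1}{H^2}\left(\frac{c_1(V)}{r}-\frac{K_Y}{2}\right)\cdot H.
\end{align*}
Then $\nu(V\otimes H)=\nu(V)+1$, and the Riemann-Roch theorem gives
\begin{align}\label{diff}
\chi(V\otimes H)-\chi(V)=rH^2\left(\nu(V)+\frac{1}{2}\right).
\end{align}
Let $\nu_{\max}(V)$ and $\nu_{\min}(V)$ be the largest and smallest
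values of $\nu$ on the HN factors of $V$.

A \textit{model} of a vector bundle $\mM$ on $U$ is a coherent
extension $\fF$ of $\mM$ to $Z$, with no non-zero subsheaf supported
on $Y$, such that $\fF|_Y$ is torsion free on $Y$. Any reflexive
extension is a model, since it satisfies Serre's condition $S_2$.
The following lemma uses elementary modifications in the manner of
Langton~\cite{Lan} (see also~\cite{CS}, \cite{Che}).
\begin{lem}\label{lem:model}
Let $\mM$ be a vector bundle of rank $r>0$ on $U$ with a model $\fF$.
Then $\mM$ has a model $\fF'$ such that
\begin{align*}
-\frac{1}{2}\le \nu_{\min}(\fF'|_Y)\le \nu_{\max}(\fF'|_Y)\le \frac{1}{2},
\quad \chi(\fF'|_Y)\le \chi(\fF|_Y).
\end{align*}
\end{lem}
\begin{proof}
Put $V=\fF|_Y$. Given an exact sequence $0\to A\to V\to Q\to 0$
of torsion free sheaves (possibly zero), let $\fF^{-}$ be the kernel
of $\fF \to Q$. The filtration
$\fF^{-}(-Y)\subset \fF(-Y)\subset \fF^{-}$ gives exact sequences
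\begin{align}\label{mod1}
&0\to Q\otimes H \to \fF^{-}|_Y \to A\to 0, \\
\label{mod2}
&0\to Q \to \fF^{-}(Y)|_Y \to A\otimes H^{-1}\to 0.
\end{align}
In particular $\fF^{-}$ and $\fF^{-}(Y)$ are models of $\mM$.

Suppose that $\nu_{\min}(V)<-1/2$. We take $Q$ to be the HN quotient
of smallest slope, and replace $\fF$ by $\fF^{-}$. By (\ref{diff}) and
(\ref{mod1}), this decreases $\chi$ and strictly increases $\nu_{\min}$.
All the slopes involved lie in $(2\cdot r!\cdot H^2)^{-1}\mathbb{Z}$,
so after finitely many steps we have $\nu_{\min}(V)\ge -1/2$.

Suppose then that $\nu_{\max}(V)>1/2$. We take $A$ to be the HN
subsheaf of largest slope, and replace $\fF$ by $\fF^{-}(Y)$.
By (\ref{diff}) and (\ref{mod2}), this decreases $\chi$, strictly
decreases $\nu_{\max}$, and preserves the condition
$\nu_{\min}\ge -1/2$. This process also terminates.
\end{proof}

\begin{prop}\label{prop:bound}
Let $(Y, H)$ be a polarized surface with $H$ globally generated.
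Then every vector bundle $\mM$ of rank $r$ on $U=U(Y, H)$ satisfies
\begin{align*}
\dim H^1(U, \mM)\ge \frac{r}{8}\left(\sigma(Y)-H^2\right).
\end{align*}
\end{prop}
\begin{proof}
We may assume $r>0$. By Lemma~\ref{lem:model}, there is a model $\fF$
such that every HN factor $V_i$ of $V=\fF|_Y$ satisfies
$\lvert \nu(V_i)\rvert \le 1/2$. Put $r_i=\rank V_i$ and
$\xi_i=c_1(V_i)/r_i-K_Y/2$. Bogomolov's
inequality~\cite{Bog}, \cite[Theorem~3.4.1]{HL} says that
$\ch_2(V_i)\le c_1(V_i)^2/2r_i$, and the Hodge index theorem gives
$\xi_i^2\le \nu(V_i)^2H^2\le H^2/4$. Hence
\begin{align*}
\chi(V_i)\le r_i\left(\chi(\oO_Y)-\frac{K_Y^2}{8}+\frac{\xi_i^2}{2}\right)
\le -\frac{r_i}{8}\left(\sigma(Y)-H^2\right).
\end{align*}
It is therefore enough to show that $\dim H^1(U, \mM)\ge -\chi(V)$.

Three general sections of $H$ define a finite flat morphism
$f\colon Y\to \mathbb{P}^2$. Put $U_0=U(\mathbb{P}^2, \oO(1))$ and
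$Z_0=Z(\mathbb{P}^2, \oO(1))$, and let $E\subset Z_0$ be the zero
section. There is an induced finite flat morphism $f\colon Z\to Z_0$
with $f^{\ast}E=Y$. The sheaf $f_{\ast}\fF$ is a model of
$f_{\ast}\mM$, and its restriction to $E$ is $f_{\ast}V$.
We apply Lemma~\ref{lem:model} again, now on $Z_0$. We obtain a model
$\gG$ of $f_{\ast}\mM$ such that $W=\gG|_E$ satisfies
$\chi(W)\le \chi(V)$, and the usual slopes $c_1/\rank$ of its HN
factors lie in $[-2, -1]$. By the slope bounds and Serre duality,
\begin{align}\label{van}
H^0(W(j))=0 \ \ (j\le 0), \quad H^2(W(j))=0 \ \ (j\ge 0).
\end{align}

Consider the exact sequences
\begin{align}\label{seq:G}
0\to \gG(-(j+1)E)\to \gG(-jE)\to W(j)\to 0, \quad j\in \mathbb{Z}.
\end{align}
By Serre vanishing, $H^2(\gG(-jE))=0$ for $j\gg 0$. Descending
induction with (\ref{van}) gives $H^2(\gG(-E))=0$, so
$H^1(\gG)\to H^1(W)$ is surjective. On the other hand,
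(\ref{van}) and (\ref{seq:G}) for $j<0$ show that the maps
\begin{align*}
H^1(\gG)\to H^1(\gG(E))\to H^1(\gG(2E))\to \cdots
\end{align*}
are injective. Their direct limit is
$H^1(U_0, f_{\ast}\mM)=H^1(U, \mM)$. Therefore
\begin{align*}
\dim H^1(U, \mM)\ge h^1(W)=-\chi(W)\ge -\chi(V).
\end{align*}
\end{proof}

\begin{cor}\label{cor:cut}
Let $(X, H)$ be a polarized variety of dimension $s+2$ with $H$
globally generated, and let $S\subset X$ be the intersection of $s$
general members of $\lvert H \rvert$. If $\sigma(S)>H^{s+2}$, then
there is no CM bundle on $U(X, H)$.
\end{cor}
\begin{proof}
For $s=0$ this follows from Proposition~\ref{prop:bound}.
For $s>0$, let $X'\subset X$ be the zero locus of a general section
$x$ of $H$. It is smooth and connected. The map
$R(X, H)/(x)\to R(X', H|_{X'})$ is bijective in large degrees, so
$U'=U(X', H|_{X'})$ is the divisor $x=0$ in $U(X, H)$.
If $\mM$ is a CM bundle on $U(X, H)$, the sequence
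\begin{align*}
0\to \mM \stackrel{x}{\to} \mM \to \mM|_{U'}\to 0
\end{align*}
shows that $\mM|_{U'}$ is a CM bundle on $U'$.
The assertion follows by induction on $s$.
\end{proof}

\subsection{Twisting the polarization}
The scheme $U(X, L)$ is not proper, but its intermediate cohomology
is still semicontinuous.
\begin{lem}\label{lem:semi}
Let $(X, L)$ be a polarized variety of dimension $n-1$, and $\mM$ a
vector bundle on $U=U(X, L)$. For $1\le i\le n-2$, the function
\begin{align*}
\Pic^0(X)\ni \beta \mapsto \dim H^i(U, \mM\otimes \beta)
\end{align*}
takes finite values and is upper semicontinuous.
\end{lem}
\begin{proof}
We extend $\mM$ to a coherent sheaf on $Z(X, L)$, make its strict
transform locally free by a blow-up~\cite{RG}, and resolve
singularities~\cite{Hiro}. All the centers can be chosen
disjoint from $U$. We obtain a regular scheme $Z'\to Z(X, L)$,
projective over $\widehat{R}(X, L)$, and a vector bundle $\fF$ on
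$Z'$ extending $\mM$. Since $\oO(-X)$ is ample on $Z(X, L)$ and $Z'$
is obtained by successive blow-ups, there is an effective divisor $E$
with support $Z'\setminus U$ such that $\oO(-E)$ is ample.
The scheme $E$ is projective over $\mathbb{C}$, Gorenstein, and of
pure dimension $n-1$.

Put $\fF_{\beta}=\fF\otimes \beta$. We apply relative Serre vanishing
to the projection $E\times \Pic^0(X)\to \Pic^0(X)$ with a
Poincar\'e bundle, and Serre duality on $E$. This gives $a>0$
such that for all $j\ge a$ and all $\beta$,
\begin{align}\label{van1}
&H^i(E, \fF_{\beta}(-jE)|_E)=0, \quad i>0, \\
\label{van2}
&H^i(E, \fF_{\beta}(jE)|_E)=0, \quad i\le n-2.
\end{align}
By (\ref{van1}), Serre vanishing on $Z'$ and descending induction on
$j$, we have $H^i(Z', \fF_{\beta}(-aE))=0$ for $i>0$.
By (\ref{van2}), the maps
\begin{align*}
H^i(Z', \fF_{\beta}(jE))\to H^i(Z', \fF_{\beta}((j+1)E))
\end{align*}
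are bijective for $j\ge a$ and $i\le n-2$. Their direct limit is
$H^i(U, \mM\otimes \beta)$. Thus for $1\le i\le n-2$ we have
\begin{align*}
H^i(U, \mM\otimes \beta)\cong H^i(Z', \fF_{\beta}(aE))
\cong H^i(2aE, \fF_{\beta}(aE)|_{2aE}).
\end{align*}
The assertion follows from the semicontinuity theorem on the
projective scheme $2aE$.
\end{proof}

\begin{prop}\label{prop:twist}
Let $(X, H)$ be a polarized variety of dimension $n-1$. Let
$\alpha \in \Pic^0(X)$ have finite order $N$, and put
$L=H\otimes \alpha$. For every vector bundle $\mM$ of rank $r$ on
$U_L=U(X, L)$, there is a vector bundle $\nN$ of rank $Nr$ on
$U_H=U(X, H)$ such that
\begin{align*}
\dim H^i(U_H, \nN)\le N\dim H^i(U_L, \mM), \quad 1\le i\le n-2.
\end{align*}
In particular, $\widehat{R}(X, L)$ has a small CM module if and
only if $\widehat{R}(X, H)$ has one.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:semi}, the set $P$ of $\beta \in \Pic^0(X)$
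satisfying
\begin{align*}
\dim H^i(U_L, \mM\otimes \beta)\le \dim H^i(U_L, \mM),
\quad 1\le i\le n-2,
\end{align*}
is open, and it contains the origin. Since $\Pic^0(X)$ is
irreducible, finitely many translates of $P$ have a common point.
So there is $\beta$ with $\beta \otimes \alpha^j\in P$
for all $0\le j<N$.

Let $X'\to X$ be the connected cyclic \'etale cover of degree $N$
which trivializes $\alpha$. The pull-backs of $H$ and $L$ to $X'$ are
isomorphic to the same line bundle $L'$. Hence $R(X', L')$ is finite
over both $R(X, H)$ and $R(X, L)$, and we have morphisms
\begin{align*}
U_H \stackrel{u}{\longleftarrow} U(X', L')
\stackrel{v}{\longrightarrow} U_L.
\end{align*}
Both are base changes of $X'\to X$. So they are finite \'etale of
degree $N$, and $v_{\ast}\oO \cong \bigoplus_{j=0}^{N-1}\alpha^j$.
The vector bundle $\nN=u_{\ast}v^{\ast}(\mM\otimes \beta)$
has rank $Nr$, and
\begin{align*}
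H^i(U_H, \nN)\cong
\bigoplus_{j=0}^{N-1}H^i(U_L, \mM\otimes \beta \otimes \alpha^j).
\end{align*}
This proves the inequality. If $\mM$ is a CM bundle then so is $\nN$,
and the converse follows by exchanging $H$ and $L$.
\end{proof}

We next choose $\alpha$. Part (ii) below is the usual first order
argument of generic vanishing theory (cf.~\cite{GL}).
\begin{lem}\label{lem:alpha}
Let $(X, H)$ be a polarized variety. There is a torsion point
$\alpha \in \Pic^0(X)$ such that $L=H\otimes \alpha$ has the following
properties for every $k\ge 1$.

(i) We have $h^i(L^k)\le h^i(H^k\otimes \beta)$ for all $i$ and all
$\beta \in \Pic^0(X)$.

(ii) The product $H^0(L^k)\otimes H^1(\oO_X)\to H^1(L^k)$ is zero.
\end{lem}
\begin{proof}
Let $P_k\subset \Pic^0(X)$ be the dense open subset on which all the
functions $\beta \mapsto h^i(H^k\otimes \beta)$ take their minimum.
By Kodaira vanishing, $P_k=\Pic^0(X)$ for $k\gg 0$. The $k$-th power
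map of $\Pic^0(X)$ is surjective, and torsion points are dense.
Hence there is a torsion point $\alpha$ with $\alpha^k\in P_k$ for
all $k\ge 1$. This gives (i).

Over the reduced scheme $P_k$, the cohomology groups of
$H^k\otimes \beta$ have constant dimension, so their formation commutes
with base change. Thus every section $s$ of $L^k$ extends to every
first order deformation of $L^k$. For the deformation given by
$\eta \in H^1(\oO_X)$, the obstruction to extending $s$ is the product
of $s$ and $\eta$. This gives (ii).
\end{proof}

\subsection{Some lemmas for the construction}
We recognize Buchsbaum rings as follows.
\begin{lem}\label{lem:B}
Let $(X, L)$ be a polarized variety of dimension $n-1$, and put
$R=R(X, L)$. Then $\widehat{R}(X, L)$ is Buchsbaum if one of the
following conditions holds.

(a) We have $n=3$ and $\mm \cdot H^2_{\mm}(R)=0$.

(b) There is $e>0$ such that $R_k=0$ for $0<k<e$, and $H^i_{\mm}(R)$
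is concentrated in degrees $0\le k<e$ for all $i<n$.
\end{lem}
\begin{proof}
By Schenzel's criterion~\cite{Sch} (see also~\cite[Chapter~II]{SV}),
a local ring $(A, \mm)$ of dimension $n$ is Buchsbaum if and only if
$\tau_{<n}\mathbf{R}\Gamma_{\mm}(A)$ is isomorphic, in the derived
category of $A$-modules, to a complex of $A/\mm$-vector spaces.
Let $T$ be the truncation $\tau_{<n}$ of the \v{C}ech complex of $R$
on a homogeneous system of parameters. Since completion is flat, it
is enough to show that $T$ is quasi-isomorphic to a complex killed
by $\mm$.

In case (a), the only cohomology of $T$ is $H^2_{\mm}(R)$ because $R$
is normal, so the claim is clear. In case (b), let
$T_{\ge k}\subset T$ be the subcomplex of graded submodules spanned
by the elements of internal degree $\ge k$. The maps
\begin{align*}
T\longleftarrow T_{\ge 0}\longrightarrow T_{\ge 0}/T_{\ge e}
\end{align*}
are quasi-isomorphisms. The last complex is killed by
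$\mm=R_{\ge e}$.
\end{proof}

The surfaces in the next lemma are Hirzebruch's Kummer
covers~\cite{Hir} for the complete quadrilateral. Kummer covers for the
Hesse arrangement were used in~\cite{Ang1}, \cite{Ang2}.
\begin{lem}\label{lem:Y0}
For any $\lambda>0$, there is a smooth projective surface $Y_0$ with
non-constant morphisms $\phi_i \colon Y_0\to \mathbb{P}^1$,
$1\le i\le 5$, such that
\begin{align*}
H_0=\bigotimes_{i=1}^{5}\phi_i^{\ast}\oO(1)
\end{align*}
is ample and $\sigma(Y_0)>\lambda H_0^2$.
\end{lem}
\begin{proof}
Let $D$ be the blow-up of $\mathbb{P}^2$ at four general points, and
let $l_1, \ldots, l_6$ be equations of the lines joining them in pairs.
For $m\ge 2$, let $\pi \colon Y_0\to D$ be the normalization of $D$ in
the field obtained by adjoining the $m$-th roots of all $l_i/l_j$.
By~\cite{Hir}, $Y_0$ is smooth, and $\pi$ has degree $m^5$ and is
branched with order $m$ along the ten $(-1)$-curves of $D$.
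These curves form a normal crossing divisor of class $-2K_D$ with
$15$ nodes, three on each curve, and its complement has Euler number $2$.
Hence
\begin{align*}
K_{Y_0}^2=5m^3(m-2)^2, \quad c_2(Y_0)=m^3(2m^2-10m+15),
\end{align*}
and $\sigma(Y_0)=(K_{Y_0}^2-2c_2(Y_0))/3=m^3(m^2-10)/3$.

The surface $D$ has five conic bundles
$\psi_i \colon D\to \mathbb{P}^1$, whose fiber classes add up to
$-2K_D$. Each has three fibers consisting of $(-1)$-curves, and we
put two of them over $0$ and $\infty$. Then the rational function
$\psi_i$ is a constant times a monomial in the $l_j/l_k$, so
$\psi_i\circ \pi=\phi_i^m$ for a rational function $\phi_i$ on $Y_0$.
Since $Y_0$ is normal and the $m$-th power map of $\mathbb{P}^1$ is
finite, $\phi_i$ is a morphism. We have
$H_0^m\cong \pi^{\ast}\oO(-2K_D)$. So $H_0$ is ample, with
self-intersection number $20m^3$, and
\begin{align*}
\frac{\sigma(Y_0)}{H_0^2}=\frac{m^2-10}{60}.
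\end{align*}
This exceeds $\lambda$ for large $m$.
\end{proof}

\begin{lem}\label{lem:C}
Let $f\colon C\to \mathbb{P}^1$ be a double cover branched at $4e$
distinct points, where $e\ge 1$. Then there is $A\in \Pic^0(C)$ such
that $f_{\ast}A\cong \oO(-e)^{\oplus 2}$.
\end{lem}
\begin{proof}
The genus of $C$ is $g=2e-1$. For general $A$, the line bundle
$A\otimes f^{\ast}\oO(e-1)$ is a general line bundle of degree $g-1$,
so it has no cohomology. Its push-forward is a rank two bundle on
$\mathbb{P}^1$ with no cohomology, hence is $\oO(-1)^{\oplus 2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}
\begin{proof}
Fix $n\ge 3$ and $c>0$. By Lemma~\ref{lem:Y0}, we can choose
$(Y_0, H_0)$ with
\begin{align}\label{choice}
\sigma(Y_0)>\left(\binom{n}{3}+c\right)H_0^2.
\end{align}
By Serre vanishing, we can then choose an integer $e\ge 2$ such that
\begin{align}\label{choice:e}
H^i(Y_0, H_0^k)=0, \quad i>0, \ k\ge e.
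\end{align}
In each of the two cases below, we construct a polarized variety
$(X, H)$ of dimension $n-1$ with $H$ globally generated. We take
$L=H\otimes \alpha$ as in Lemma~\ref{lem:alpha}, write $R=R(X, L)$,
and show that the completion $\widehat{R}$ has the required properties.

\begin{case}
We have $n=3$.
\end{case}
For $1\le i\le 5$, let $f_i \colon C_i\to \mathbb{P}^1$ be a double
cover branched at $4e$ general points, and let $B_i\subset Y_0$ be the
pull-back of these points by $\phi_i$. Applying Bertini's theorem
successively, we see that each $B_i$ is smooth and $\sum B_i$ is a
simple normal crossing divisor. Hence the fiber product
\begin{align*}
X=Y_0\times_{(\mathbb{P}^1)^5}(C_1\times \cdots \times C_5)
\end{align*}
is smooth. The projection $q\colon X\to Y_0$ is finite of degree $32$.
For $I\subset \{1, \ldots, 5\}$, let $G_I$ be a divisor with
$\oO(G_I)\cong \bigotimes_{i\in I}\phi_i^{\ast}\oO(1)$. Then
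\begin{align*}
q_{\ast}\oO_X\cong \bigoplus_{I}\oO(-2eG_I), \quad
K_X=q^{\ast}(K_{Y_0}+2eH_0).
\end{align*}
In particular $h^0(\oO_X)=1$, so $X$ is connected.
We put $H=q^{\ast}H_0$, which is ample and globally generated.

The fibers of $\phi_i$ have self-intersection zero. So numerically
$\sum_I G_I=16H_0$ and $\sum_I G_I^2=8H_0^2$, and we obtain
\begin{align*}
\chi(\oO_X)&=32\chi(\oO_{Y_0})+16eH_0\cdot K_{Y_0}+16e^2H_0^2, \\
K_X^2&=32K_{Y_0}^2+128eH_0\cdot K_{Y_0}+128e^2H_0^2.
\end{align*}
Thus $\sigma(X)=32\sigma(Y_0)$ and $H^2=32H_0^2$, independently of $e$.

Let $M$ be a finitely generated reflexive $\widehat{R}$-module of rank
$r$. It defines a vector bundle $\mM$ on the two dimensional regular
scheme $U=U(X, L)$, and $H^2_{\mm}(M)\cong H^1(U, \mM)$.
By Proposition~\ref{prop:twist}, Proposition~\ref{prop:bound} and
(\ref{choice}), we have
\begin{align*}
\length H^2_{\mm}(M)\ge \frac{r}{8}\left(\sigma(X)-H^2\right)
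=4r\left(\sigma(Y_0)-H_0^2\right)\ge cr.
\end{align*}
This proves (\ref{ineq:intro}). A small CM module over a normal
domain is reflexive of positive rank, so $\widehat{R}$ has none.

It remains to show that $\widehat{R}$ is Buchsbaum. Take
$A_i\in \Pic^0(C_i)$ as in Lemma~\ref{lem:C}, and let
$\beta \in \Pic^0(X)$ be the tensor product of their pull-backs.
By base change, $q_{\ast}\beta \cong (H_0^{-e})^{\oplus 32}$.
Therefore Lemma~\ref{lem:alpha} (i) gives
\begin{align*}
h^i(X, L^k)\le h^i(X, H^k\otimes \beta)=32\, h^i(Y_0, H_0^{k-e}),
\quad k\ge 1.
\end{align*}
Together with (\ref{choice:e}) and Kodaira vanishing on $Y_0$ and $X$,
this implies
\begin{align}\label{gap}
&R_k=0 \quad \mbox{for } 0<k<e, \\
\label{window}
&H^1(X, L^k)=0 \quad \mbox{unless } k=0 \mbox{ or } e\le k<2e.
\end{align}
Let $x\in \mm$ be a non-zero homogeneous element of degree $j$.
By (\ref{gap}), we have $j\ge e$. If $e\le k<2e$, then $x$ kills
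$H^1(X, L^k)$ because $H^1(X, L^{k+j})=0$ by (\ref{window}).
It also kills $H^1(X, \oO_X)$, by Lemma~\ref{lem:alpha} (ii).
Hence $\mm \cdot H^2_{\mm}(R)=0$ by (\ref{loc}), and $\widehat{R}$ is
Buchsbaum by Lemma~\ref{lem:B} (a).

\begin{case}
We have $n\ge 4$.
\end{case}
Put $s=n-3$, and take $f\colon C\to \mathbb{P}^1$ and $A$ as in
Lemma~\ref{lem:C}. We set
\begin{align*}
X=Y_0\times C^s, \quad
H=H_0\boxtimes (f^{\ast}\oO(1))^{\boxtimes s}, \quad
\beta=\oO_{Y_0}\boxtimes A^{\boxtimes s}.
\end{align*}
Then $H$ is ample and globally generated. Let $S$ be the intersection
of $s$ general members of $\lvert H \rvert$. (For similar reductions to
a surface section, see~\cite{Lop}, \cite{Ang2}.) The class $\ch_2(T_X)$
is the pull-back of $\ch_2(T_{Y_0})$, so we have the intersection numbers
\begin{align*}
H^{s+2}=2^{s-1}(s+2)!\, H_0^2, \quad
\frac{2}{3}\ch_2(T_X)\cdot H^s=2^s s!\, \sigma(Y_0).
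\end{align*}
The normal bundle of $S$ is $H|_S^{\oplus s}$, hence
$\ch_2(T_S)=\ch_2(T_X)\cdot H^s-sH^{s+2}/2$. By (\ref{choice}), we obtain
\begin{align*}
\frac{\sigma(S)}{H^{s+2}}
=\frac{2}{(s+1)(s+2)}\cdot \frac{\sigma(Y_0)}{H_0^2}-\frac{s}{3}
>\frac{s+3}{3}-\frac{s}{3}=1.
\end{align*}
By Corollary~\ref{cor:cut} and Proposition~\ref{prop:twist},
the ring $\widehat{R}$ has no small CM module.

By the choice of $A$, we have
\begin{align*}
H^i(C, f^{\ast}\oO(k)\otimes A)\cong
H^i(\mathbb{P}^1, \oO(k-e))^{\oplus 2}.
\end{align*}
The K\"unneth formula and (\ref{choice:e}) show that
$H^0(X, H^k\otimes \beta)=0$ for $k<e$, and that
$H^i(X, H^k\otimes \beta)=0$ for $i>0$ and $k\ge e$.
By Lemma~\ref{lem:alpha} (i), it follows that
\begin{align*}
R_k=0 \ \ (0<k<e), \quad H^i(X, L^k)=0 \ \ (i>0, \ k\ge e).
\end{align*}
Also $H^i(X, L^k)=0$ for $i\le n-2$ and $k<0$ by Kodaira vanishing.
By (\ref{loc}) and the normality of $R$, condition (b) of
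Lemma~\ref{lem:B} holds. Therefore $\widehat{R}$ is Buchsbaum.
\end{proof}

\begin{rmk}\label{rmk:nonnormal}
Non-normal examples are much easier to find. Let $R=R(X, L)$ be any
section ring whose completion has no small CM module, and put
$R'=\mathbb{C}\oplus R_{\ge e}$ for $e\gg 0$. The argument of
Lemma~\ref{lem:B} (b) shows that the completion of $R'$ is Buchsbaum.
Its punctured spectrum is $U(X, L)$, so it has no small CM module
either. However, this ring has depth one, and its normalization
is again $\widehat{R}$.
\end{rmk}

\begin{rmk}\label{rmk:window}
The twist by $\alpha$ cannot be omitted in general. Let $(Y, H)$ be a
polarized surface with $H$ globally generated, and suppose that
$\widehat{R}(Y, H)$ is Buchsbaum. Let $f\colon Y\to \mathbb{P}^2$ be as
in the proof of Proposition~\ref{prop:bound}. Linear forms kill
$\bigoplus_k H^1(f_{\ast}\oO_Y(k))$. By Horrocks' classification of
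bundles on $\mathbb{P}^2$~\cite{Hor}, $f_{\ast}\oO_Y$ is then a sum of
line bundles and twists of $\Omega_{\mathbb{P}^2}$. As
$\chi(\Omega_{\mathbb{P}^2}(t))=t^2-1$, the Hilbert polynomial of
$(Y, H)$ is at least $-H^2/2$ on the real line. Its value at
$t=K_Y\cdot H/(2H^2)$ is at most $-\sigma(Y)/8$ by the Hodge index
theorem. Hence $\sigma(Y)\le 4H^2$. In contrast, the ratio
$\sigma(X)/L^2$ in Case~1 can be arbitrarily large.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:intro} does not decide whether quasi-Gorenstein
Buchsbaum rings always have small CM modules, nor does it treat
positive or mixed characteristic. Also, our examples all have depth
two, since the method needs $\Pic^0(X)\neq 0$.
\end{rmk}

\end{document}
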